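\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\oK}{\overline{\mathbb{K}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Zpe}{\mathbb{Z}_{/p^e}}
\newcommand{\ZT}{\mathbb{Z}_{/T}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mZ}{\mathfrak{Z}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bh}{\boldsymbol{h}}
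\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\NEE}{\textup{2-NEXPTIME}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\poly}{poly}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmpl}[thrm]{Example}

\begin{document}
\title{S-unit equations in torsion modules:\\ short descriptions and exact complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mM$ be a finitely presented $\ZT[X_1^{\pm},\ldots,X_N^{\pm}]$-module. We study the equation $x_1m_1+\cdots+x_Km_K=m_0$ in $\mM$, with monomials $x_1,\ldots,x_K$ as unknowns. Dong and Shafrir proved that its solution set is effectively $p$-normal when $T=p^e$, and deduced that solvability is decidable when $T$ has at most two prime divisors. They give no bounds.

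We show that for $T=p^e$ the solution set is a union of $p$-succinct sets, each with at most $2KN$ Frobenius parameters and a description of doubly exponential size. The first bound is optimal up to a constant factor, and improves to the optimal value $K-1$ for coprimary modules. Doubly exponential size is also necessary. For every $T\geq2$ with at most two prime divisors, we prove that solvability is \NEE-complete, already for $K=2$. For prime powers $T$, the worst-case magnitude of the least solution is a tower of four exponentials.
\end{abstract}

\section{Introduction}

An S-unit equation is a linear equation whose unknowns lie in a finitely generated multiplicative group. Over a field of characteristic $p$, the Frobenius map produces infinite families of solutions: $x+y=1$ is solved in $\F_p(X)$ by $x=X^{p^k}$, $y=(1-X)^{p^k}$ for every $k$. Moosa and Scanlon~\cite{MS} determined the shape of such families. Derksen~\cite{Der}, Adamczewski and Bell~\cite{AB}, and Derksen and Masser~\cite{DM} showed how to compute them.

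Membership problems in metabelian groups~\cite{Don} and the Skolem problem in rings~\cite{DS2} require the same theory in modules. Write $\ZT=\Z/T\Z$, and $X^a=X_1^{a_1}\cdots X_N^{a_N}$ for $a\in\Z^N$. Given a finitely presented $\ZT[X_1^{\pm},\ldots,X_N^{\pm}]$-module $\mM$ and $m_0,\ldots,m_K\in\mM$, we consider the set $\mZ$ of all $\bz=(z_1,\ldots,z_K)\in(\Z^N)^K$ such that
\begin{equation}\label{eq:main}
X^{z_1}m_1+\cdots+X^{z_K}m_K=m_0.
\end{equation}
The input consists of $T$, a presentation matrix of $\mM$, and the coordinates of the $m_i$. Polynomials are lists of terms, and integers are in binary. We denote the input length by $n$.

\paragraph*{Main results and earlier work.}

\begin{defn}
A \emph{description} of \emph{order} $r$ consists of integers $\ell\geq1$ and $o_1,\ldots,o_r\geq0$, vectors $\ba_0,\ldots,\ba_r\in\Q^{KN}$, and generators of a subgroup $H\leq\Z^{KN}$, such that
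\begin{equation}\label{eq:succinct}
S=\Big\{\ba_0+\sum_{j=1}^r p^{o_j+\ell k_j}\ba_j+\bh\;\Big|\;k_1,\ldots,k_r\in\N,\ \bh\in H\Big\}
\end{equation}
lies in $\Z^{KN}$. Here $0\in\N$. The \emph{size} of the description is the binary length of these data. Such a set $S$ is \emph{$p$-succinct}, and a finite union of such sets is \emph{$p$-normal}.
\end{defn}

These are the same sets as in~\cite[Definition~1.2]{DS1}. We keep the factors $p^{o_j}$ separate because they can be much longer than $o_j$.

\begin{thrm}[Dong and Shafrir~\cite{DS1}]\label{thm:DS}
If $T=p^e$, then $\mZ$ is effectively $p$-normal. If $T$ has at most two prime divisors, then it is decidable whether $\mZ$ is empty.
\end{thrm}

The second assertion uses a theorem of Karimov, Luca, Nieuwveld, Ouaknine and Worrell~\cite{KLNOW}. Dong and Shafrir later found a shorter proof of the first, by reduction to fields~\cite{DS3}. Their theorems do not bound the order, the size or the running time. For fields, Derksen and Masser~\cite{DM} have explicit height estimates and the sharp bound $r\leq K-1$. Our first result supplies bounds for all modules. We write $\Ass\mM$ for the set of associated primes.

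\begin{thrm}\label{thm:structure}
Let $T=p^e$.
\begin{enumerate}[nosep,label=(\arabic*)]
\item $\mZ$ is a finite union of $p$-succinct sets with descriptions of size at most $2^{2^{\poly(n)}}$ and order
\[
r\leq\min\{2KN,\ (K-1)\,|\Ass\mM|\}.
\]
\item There is a nondeterministic algorithm running in time $2^{2^{\poly(n)}}$, each of whose accepting runs outputs a description of order at most $2KN$, such that $\mZ$ is the union of the sets described.
\end{enumerate}
\end{thrm}

The bound on $r$ does not involve $p$ or $e$. For coprimary $\mM$ it is the bound for fields. Trying all runs computes $\mZ$ in deterministic triply exponential time. The proof uses neither Theorem~\ref{thm:DS} nor the theorem of Derksen and Masser.

Our second result gives the exact complexity for every $T$ covered by Theorem~\ref{thm:DS}. Recall that \NEE{} is nondeterministic time $2^{2^{\poly(n)}}$. Hardness refers to polynomial time many-one reductions.

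\begin{thrm}\label{thm:complexity}
\leavevmode
\begin{enumerate}[nosep,label=(\arabic*)]
\item On inputs where $T$ has at most two prime divisors, solvability of~\eqref{eq:main} is in \NEE.
\item For every fixed $T\geq2$, solvability is \NEE-hard, even for $K=2$.
\item Fix $K\geq2$, $N\geq3$, and $T\geq2$ with at most two prime divisors. If exponents are written in unary, then solvability is \textup{NP}-complete.
\end{enumerate}
\end{thrm}

Put $\exp_4(m)=2^{2^{2^{2^m}}}$. By Theorem~\ref{thm:structure}, a solvable equation with $T=p^e$ has a solution of norm at most $\exp_4(\poly(n))$. The following lower bounds need no complexity assumption.

\begin{thrm}\label{thm:sharp}
Let $T=p$ be a fixed prime.
\begin{enumerate}[nosep,label=(\arabic*)]
\item For all $K,N\geq2$, there is an equation whose solution set is not a finite union of $p$-succinct sets of order less than $(K-1)\lfloor N/2\rfloor$. For $N=2$ its module is coprimary.
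\item For all large $m$, there is a solvable equation of length $\poly(m)$, with $K=2$, all of whose solutions have norm at least $\exp_4(m-2)$. Every description of a $p$-succinct set of its solutions has size at least $2^{2^{m-3}}$.
\end{enumerate}
\end{thrm}

We do not determine the best constant in the bound $2KN$. Nor do we prove decidability when $T$ has three or more prime divisors. By~\cite[Theorem~1.4]{DS1}, that question is equivalent to solving linear-exponential Diophantine equations over those primes.

\section{Preliminaries}

Until Section~\ref{sec:two}, $T=p^e$ and $R=\Zpe[X_1^{\pm},\ldots,X_N^{\pm}]$. The \emph{degree} of $f\in R$ is the largest absolute value of an exponent in $f$, and $R_{\leq G}$ is the set of elements of degree at most $G$. Let $F$ be the ring endomorphism of $R$ with $F(X_i)=X_i^p$. We use the following standard fact (see~\cite[Lemma~3.13]{DS1}): if $I$ is an ideal of a commutative ring, with $p\in I$ and $I^t=0$, then
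\begin{equation}\label{eq:lift}
a\equiv b\pmod I\quad\Longrightarrow\quad a^{p^k}=b^{p^k}\ \text{ for all }k\geq t-1.
\end{equation}
In particular, $F(g)=g^p$ whenever $g$ is a $p^{e-1}$-th power in $R$.

\paragraph*{Small and short quantities.}
Let $s$ be the maximum of $T$, $K$, $N$, the dimensions of the presentation matrix, and the degrees in the input. A quantity is \emph{small} if its absolute value is at most $s^{2^{\poly(K,N,e)}}$. The polynomial may change between statements, but never depends on the input. A rational number or vector is \emph{short} if its binary length is small. Small quantities are at most $2^{2^{\poly(n)}}$, and are polynomial in $s$ when $K,N,e$ are fixed. A step that raises a bound to the power $2^{\poly(K,N,e)}$ can be repeated $\poly(K,N,e)$ times without losing smallness.

\begin{lem}\label{lem:linalg}
Let $A$ be a matrix over $R$ of small dimensions and degree. In small time, one can compute generators of $\ker A$ of small degree, and test whether a vector of small degree is in the image of $A$.
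\end{lem}
\begin{proof}
Over $\F_p[X_1,\ldots,X_N]$ we use Hermann's bound~\cite{Her},~\cite[Section~3]{Asc}. For $m$ linear equations with data of total degree at most $d$, the homogeneous solutions are generated in degree at most $(2md)^{2^N}$, and a solvable system has a solution within this bound. Both tasks thus become linear algebra over $\F_p$.

Over $R$, clear denominators and work in $\Zpe[X_1,\ldots,X_N]$. Suppose the columns of $G_j$ generate the solutions of $Ay\equiv0\pmod{p^j}$, and write $AG_j=p^jA_j$. The solutions modulo $p^{j+1}$ are the vectors $G_jy'$ with $A_jy'\equiv0\pmod p$. So $e$ computations over $\F_p$ give $\ker A$.

A vector $b$ is in the image exactly when the last coordinates of $\ker(A\mid b)$ form the unit ideal. This can be tested modulo $p$, in a polynomial ring with one more variable, by adjoining $1-X_0X_1\cdots X_N$.
\end{proof}

As usual, a bounded number of applications of Lemma~\ref{lem:linalg} computes kernels, annihilators and modules of homomorphisms.

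\paragraph*{Witt vectors.}
We refer to~\cite[Chapter~II]{Ser}. For an algebraically closed field $\oK$ of characteristic $p$, the Witt ring $W(\oK)$ is a discrete valuation ring with uniformizer $p$ and residue field $\oK$. The Teichm\"uller lift $w\mapsto[w]$ is multiplicative. Each element is uniquely $\sum_lp^l[w_l]$, and we call the $w_l$ its \emph{digits}. The automorphism $\varphi$ raises all digits to the power $p$. For a sum or difference of any number of elements, or a product of two, the $p^l$-th power of the $l$-th digit is a polynomial over $\F_p$, of degree at most $2p^l$, in the digits number $0,\ldots,l$ of the operands. We put $W=W(\oK)/p^e$.

Let $B$ be a finite ordered set and $J\subseteq W^B$ a submodule. The preimage of $J$ in $W(\oK)^B$ has a unique basis in Hermite normal form: the rows of an upper triangular matrix with diagonal entries $p^{e_i}$, $0\leq e_i\leq e$, and entries $\sum_{l<e_j}p^l[w_{ijl}]$ for $i<j$. We call the nonzero $w_{ijl}$ the \emph{coordinates} of $J$ at position $(i,j)$. Their positions are the edges of the \emph{graph} of $J$, which has vertex set $B$. Two properties follow at once.
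\begin{enumerate}[nosep,label=(H\arabic*)]
\item\label{H1} For $\xi_i\in\oK^{\times}$, the coordinates of $\operatorname{diag}([\xi_i])\varphi^k(J)$ are $(\xi_j/\xi_i)\,w_{ijl}^{p^k}$. The $e_i$ are unchanged.
\item\label{H2} If $B'$ is a connected component of the graph, then $J$ is stable under the projection onto the entries in $B'$.
\end{enumerate}

\section{S-unit equations to short descriptions}\label{sec:upper}

\subsection{Overview and an example}
This section proves Theorem~\ref{thm:structure}. We replace $m_0$ by $-m_0$, and give every $\by=(y_1,\ldots,y_K)\in\Q^{KN}$ an additional entry $y_0=0$. The equation becomes $\sum_{i=0}^KX^{z_i}m_i=0$.

Following Derksen~\cite{Der}, we read a solution in base $p$, starting from the lowest digit. After $k$ digits, we record in a module $J_k$ the linear constraints on all solutions that begin with these digits.

\begin{exmpl}
Consider $x_1+x_2=1$ in $\F_p(X)$, over the group generated by $X$ and $1-X$, and the solution $(X^{p^m},(1-X)^{p^m})$. For $k\leq m$ all digits read are zero, and $J_k$ is the plane $w_1+w_2=w_0$. For $k>m$, the elements $1$ and $X^{p^m}$ are linearly independent over $\F_p(X^{p^k})$, and $J_k$ shrinks to the line through $(1,X^{p^m},(1-X)^{p^m})$. The position $m$ of this drop is the Frobenius parameter. \hfill$\blacksquare$
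\end{exmpl}

This is a form of the descent through linear varieties in~\cite{DM}. In characteristic $p^e$ we use modules over Witt vectors in place of linear varieties. They still have finite length, so the chain $J_k$ drops only a few times.

\paragraph*{Plan of this section.}
Subsection~\ref{ss:embed} embeds $\mM$ in modules on which Cartier operators act with bounded degrees. Subsection~\ref{ss:witt} defines $J_k$. Subsection~\ref{ss:family} places each solution in a family with a short description, and Subsection~\ref{ss:order} bounds its order. Subsection~\ref{ss:alg} gives the algorithm.

\subsection{Complete intersections and Cartier operators}\label{ss:embed}
For Gorenstein rings and regular sequences, see~\cite{BH}.

\begin{prop}\label{prop:embed}
A nondeterministic algorithm finds, in small time, elements $g_1,\ldots,g_{N+1}\in R$ of small degree and $R$-linear maps
\[
\psi_c\colon\mM\to(R/I_c)^{d_c},\qquad I_c=\gen{g_1,\ldots,g_c},\quad 0\leq c\leq N,
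\]
given by matrices of small dimensions and degree, with the following properties. Each $g_{c+1}$ is a nonzerodivisor on $R/I_c$, we have $F(g_c)=g_c^p$, and $\bigcap_c\ker\psi_c=0$.
\end{prop}
\begin{proof}
Suppose $g_1,\ldots,g_c$ have been found. If $I_c=R$, take $\psi_c=0$ and $g_{c+1}=1$. Otherwise $R/I_c$ is a complete intersection, hence Gorenstein. Its associated primes are the minimal primes $\frp$ of $I_c$, and have height $c$. They contain $p$, so they define varieties $V(\frp)$ over $\F_p$. B\'ezout's theorem~\cite[Section~12.3]{Ful} gives an explicit small $\delta$ with
\begin{equation}\label{eq:bezout}
\sum_{\frp}\operatorname{length}\big(R/(I_c+pR)\big)_{\frp}\cdot\deg V(\frp)\leq\delta .
\end{equation}

Let the components of $\psi_c$ be generators of $\Hom(\mM,R/I_c)$, and let $\mN$ be the kernel of $\psi_c$ on $\mM/I_c\mM$. Every finitely generated module over the Artinian Gorenstein ring $(R/I_c)_{\frp}$ embeds in a free module. Thus $\mN_{\frp}=0$, and one of the computed generators of $\Ann\mN$, say $f_{\frp}$, lies outside $\frp$.

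A variety of degree at most $\delta$ is cut out, as a set, by polynomials of degree at most $\delta$~\cite[Proposition~3]{Hei}. By Galois descent they can be taken over $\F_p$ if the variety is defined over $\F_p$. So some $h_{\frp}\notin\frp$ of degree at most $\delta$ lies in all the other minimal primes. Then $f=\sum_{\frp}h_{\frp}f_{\frp}$ has small degree, annihilates $\mN$, and is a nonzerodivisor on $R/I_c$. The algorithm guesses an element $f$ with these properties, checks them by Lemma~\ref{lem:linalg}, and sets $g_{c+1}=f^{p^{e-1}}$.

If $g_{c+1}m\in\mN$, then $\psi_c(m)=0$, so $m\in\mN$ and $g_{c+1}m=0$. Hence $\ker\psi_c\cap I_{c+1}\mM\subseteq I_c\mM$. Since $\dim R=N$, we have $I_{N+1}=R$. Descending induction on $c$ gives $\bigcap_c\ker\psi_c\subseteq I_0\mM=0$. There are $N+1$ rounds, so all bounds stay small.
\end{proof}

Fix a small $\delta$ satisfying~\eqref{eq:bezout} for all $c$, and put $t=e\delta$. Let $\frp=\Ann(m)\in\Ass\mM$. Since $\frp=\bigcap_c\Ann\psi_c(m)$ is prime, it equals $\Ann\psi_c(m)$ for some $c$. So $\frp$ is a minimal prime of $I_c$, and $c$ is its height. Let $A_{\frp}=(R/I_c)_{\frp}$, and let $\psi_{\frp}\colon\mM\to A_{\frp}^{d_c}$ be induced by $\psi_c$. Then $\psi_{\frp}(m)\neq0$. Every nonzero submodule of $\mM$ contains an element with prime annihilator. Together with~\eqref{eq:bezout}, this gives
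\begin{equation}\label{eq:local}
\bigcap_{\frp\in\Ass\mM}\ker\psi_{\frp}=0,\qquad \frp^tA_{\frp}=0,\qquad|\Ass\mM|\leq(N+1)\delta .
\end{equation}

Fix $c$, and let $g=(g_1\cdots g_c)^{p-1}$. For $\nu\in\{0,\ldots,p-1\}^N$, define $C_\nu\colon R\to R$ by
\[
g\,u=\sum_\nu X^\nu F(C_\nu(u)).
\]
For a word $\omega=\nu_0\cdots\nu_{k-1}$ put $C_\omega=C_{\nu_{k-1}}\circ\cdots\circ C_{\nu_0}$. Operators of this kind are used modulo $p^e$ by Denef and Lipshitz~\cite{DL}, and the multiplier $g$ is the one in Fedder's criterion~\cite{Fed}.

\begin{lem}\label{lem:cartier}
\leavevmode
\begin{enumerate}[nosep,label=(\arabic*)]
\item $C_\nu(F(f)u)=fC_\nu(u)$. Hence $C_\omega X^{\rho}=C_{\nu_{k-1}}X^{\epsilon_{k-1}}\cdots C_{\nu_0}X^{\epsilon_0}$ as operators, whenever $\rho=\sum_{j<k}p^j\epsilon_j$ with $\epsilon_j\in\Z^N$.
\item $u\in I_c$ if and only if $C_\nu(u)\in I_c$ for all $\nu$.
\item If $G>\deg g+\|\epsilon\|_\infty$, then $C_\nu X^\epsilon$ maps $R_{\leq G}$ to itself.
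\end{enumerate}
\end{lem}
\begin{proof}
The $X^\nu$ form a basis of $R$ over $F(R)$, which gives (1). For the same reason, all $C_\nu(u)$ lie in $I_c$ exactly when $gu\in F(I_c)R=\gen{g_1^p,\ldots,g_c^p}$. Now (2) follows from the identity $\gen{g_1^p,\ldots,g_c^p}:g=I_c$ for regular sequences. In (3), the image has degree at most $(2G-1+p-1)/p\leq G$.
\end{proof}

\subsection{A descending chain over the Witt vectors}\label{ss:witt}
Fix $\frp\in\Ass\mM$, a nonempty set $B\subseteq\{0,\ldots,K\}$, and any $\bz\in\Z^{KN}$. Let $\K$ be the fraction field of $R/\frp$, let $\oK$ be its algebraic closure, and let $x^a\in\K$ be the image of $X^a$. Since $\oK^\times$ is divisible, we may extend $a\mapsto x^a$ to a homomorphism $\Q^N\to\oK^\times$. Define
\[
\tau\colon R\to W,\quad X^a\mapsto[x^a],\qquad\qquad\theta(\by)=\operatorname{diag}([x^{y_i}])_{i\in B}\quad(\by\in\Q^{KN}).
\]
Then $\tau F=\varphi\tau$, and $\varphi^k\theta(\by)=\theta(p^k\by)\varphi^k$ for all $k\in\Z$. We write $\one_{B'}\in W^B$ for the indicator vector of $B'\subseteq B$, and $\one=\one_B$.

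Obtain $\brho_k\in\Z^{KN}$ from $\bz$ by keeping the sign and the $k$ lowest base-$p$ digits of each entry. Thus $\brho_{k+1}=\brho_k+p^k\beps_k$ with $\|\beps_k\|_\infty<p$, and $\brho_k=\bz$ for large $k$. Put
\[
L_k=\Big\{f\in R^B\;\Big|\;\sum_{i\in B}F^k(f_i)X^{\rho_{k,i}}\psi_{\frp}(m_i)=0\Big\},\qquad \Lambda_k=W\cdot\tau(L_k),\qquad J_k=\theta(\brho_k)\varphi^k(\Lambda_k).
\]

\begin{lem}\label{lem:chain}
We have $J_{k+1}\subseteq J_k$. If $k\geq t$, $\bz'\equiv\bz\pmod{p^k}$ and $B'\subseteq B$, then
\[
\sum_{i\in B'}X^{z'_i}\psi_{\frp}(m_i)=0\quad\Longleftrightarrow\quad\theta(\bz')\one_{B'}\in J_k .
\]
\end{lem}
\begin{proof}
If $f\in L_{k+1}$, then $(X^{\epsilon_{k,i}}F(f_i))_i\in L_k$. So $\theta(\beps_k)\varphi(\Lambda_{k+1})\subseteq\Lambda_k$, which is the first claim.

There is a flat local extension $A_{\frp}\subseteq A'$ with maximal ideal $\frp A'$ and residue field $\oK$~\cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. Since $\frp^tA'=0$ and $\oK$ is perfect, there is a homomorphism $\iota\colon W\to A'$ inducing the identity on $\oK$. For $k\geq t$, \eqref{eq:lift} gives $X^{p^ka}=\iota([x^a])^{p^k}$ in $A'$. Hence $F^k(f)=\iota\varphi^k\tau(f)$ in $A'$ for all $f\in R$. Therefore $L_k$ is the preimage under $\tau$ of the $W$-submodule
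\[
\Big\{w\in W^B\;\Big|\;\sum_{i\in B}\iota\varphi^k(w_i)X^{\rho_{k,i}}\psi_{\frp}(m_i)=0\Big\}.
\]
This submodule contains $\Lambda_k$, so $L_k=\tau^{-1}(\Lambda_k)$. Apply this with $f_i=X^{(z'_i-\rho_{k,i})/p^k}$ for $i\in B'$, and $f_i=0$ otherwise.
\end{proof}

Let $v$ range over the valuations of $\K$ given by the prime divisors on the normalization of the projective closure of $V(\frp)$. There are none if $\K$ is finite. We extend them to the perfect closure of $\K$, and extend $a\mapsto v(x^a)$ to a linear form $\gen{v,a}$ on $\Q^N$. Since $\deg V(\frp)\leq\delta$, we have two standard facts.
\begin{enumerate}[nosep,label=(V\arabic*)]
\item\label{V1} An element of the perfect closure with all valuations zero lies in the constant field of $\K$. This field has $Q_{\frp}\leq p^\delta$ elements.
\item\label{V2} If $f\in R\setminus\frp$, then $|v(f(x))|\leq2N\delta\deg f$.
\end{enumerate}
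For~\ref{V2}, write $f$ as a ratio of forms of degree $2N\deg f$. Each form cuts out an effective divisor of degree at most $2N\delta\deg f$.

\begin{lem}\label{lem:height}
There are small numbers $D$ and $p^\kappa$, independent of $\frp,B,\bz,k$, such that every coordinate $w$ of $\Lambda_k$ satisfies $w^{p^\kappa}\in\K$ and $|p^\kappa v(w)|\leq D$ for all $v$.
\end{lem}
\begin{proof}
Let $c$ be the height of $\frp$. Define $L'_k\subseteq L_k$ in the same way as $L_k$, with $\psi_c$ in place of $\psi_{\frp}$. If $f\in L_k$, the corresponding sum in $(R/I_c)^{d_c}$ is killed by some $u\notin\frp$. Since $F^k(u^{p^{e-1}})$ is a power of $u$, we get $u^{p^{e-1}}f\in L'_k$. As $\tau(u)$ is a unit, $\Lambda_k=W\cdot\tau(L'_k)$.

Let $u_{ih}\in R$ be the computed lift of the $h$-th entry of $\psi_c(m_i)$. By Lemma~\ref{lem:cartier}, $f\in L'_k$ exactly when
\[
\sum_{i\in B}f_i\,C_\omega(X^{\rho_{k,i}}u_{ih})\in I_c\qquad\text{for all $h$ and all words $\omega$ of length $k$.}
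\]
By the same lemma, the coefficient vectors of these conditions lie in $R_{\leq G}^B$, with $G$ small and independent of $\bz$ and $k$. This $\Zpe$-module has small length, so a small number of the conditions imply all the others. By Lemma~\ref{lem:linalg}, $L'_k$ is generated in small degree. By Nakayama's lemma, the images of at most $|B|$ of these generators span $\Lambda_k$.

Say that $w\in\oK$ has \emph{weight} at most $\Gamma$ if $w^{p^l}=f(x)/f'(x)$ with $p^l,\deg f,\deg f'\leq\Gamma$. The entries of our generators of $\Lambda_k$ are sums of Teichm\"uller lifts of monomials of small degree, so their digits have small weight. Gaussian elimination on these generators and the rows of $p^e\cdot\mathrm{Id}$ finds the Hermite form. It uses $\poly(K)$ additions, subtractions, multiplications, inversions of units, and shifts or truncations of digit strings, all modulo $p^e$. An inversion reduces to $O(e)$ other operations, after inverting the lowest digit, by the geometric series. Each operation replaces a weight bound $\Gamma$ by $(p^e\Gamma)^{O(1)}$. So the coordinates have small weight, and~\ref{V2} finishes the proof.
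\end{proof}

We enlarge $D$ so that it also bounds the coefficients of all the forms $\gen{v,\cdot}$.

\subsection{From one solution to a family}\label{ss:family}
Call a description \emph{admissible} if its data are short, $H$ has at most $KN$ given generators, the $\ba_j$ have a small common denominator, the point $\ba_0+\sum_{j\geq1}p^{o_j}\ba_j$ is integral, and $p^t\Z^{KN}$ contains $H$ and all $(p^\ell-1)p^{o_j}\ba_j$, $j\geq1$. All points of the set described are then congruent modulo $p^t$.

\begin{prop}\label{prop:family}
Every $\bz\in\mZ$ lies in a set $S\subseteq\mZ$ that has an admissible description.
\end{prop}
\begin{proof}
\textbf{Step 1: blocks.}
For each $\frp\in\Ass\mM$, partition $\{0,\ldots,K\}$ into minimal nonempty sets $B$ with $\sum_{i\in B}X^{z_i}\psi_{\frp}(m_i)=0$. Call the pairs $\alpha=(\frp,B)$ \emph{blocks}. Their number is small. Each block has its modules $\Lambda^\alpha_k$ and $J^\alpha_k$. By Lemma~\ref{lem:chain}, for $k\geq t$,
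\begin{equation}\label{eq:nondeg}
\theta(\bz)\one\in J_k^\alpha,\qquad\theta(\bz)\one_{B'}\notin J^\alpha_k\quad\text{for }\emptyset\neq B'\subsetneq B.
\end{equation}
By~\ref{H1} and~\ref{H2}, the graphs of $J^\alpha_k$ and $\Lambda^\alpha_k$ are therefore connected. Put
\[
V_\alpha=\{\by\in\Q^{KN}\mid\gen{v,y_j-y_i}=0\text{ for all $v$ and all }i,j\in B\},\qquad V=\bigcap_\alpha V_\alpha .
\]
Let $A$ be the matrix of all these linear forms, so that $V=\ker A$. Its entries are integers bounded by $D$. Choose a nonzero minor $\Delta_0$ of maximal size, with $\Delta_0=1$ if $A=0$. Its columns give a coordinate subspace $V'$ with $\Q^{KN}=V\oplus V'$. Let $\pi$ be the projection onto $V'$, and let $\Delta=p^\kappa|\Delta_0|$. Then $\Delta$ is small. By Cramer's rule, $\Delta\pi$ is an integer matrix with small entries.

\textbf{Step 2: centres.}
Call $\by\in\Q^{KN}$ a \emph{centre} of the family $\Lambda_k=(\Lambda_k^\alpha)_\alpha$ if
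\begin{equation}\label{eq:centre}
\gen{v,y_j-y_i}=v(w)
\end{equation}
for every $\alpha$, every $v$, and every coordinate $w$ of $\Lambda^\alpha_k$, where $(i,j)$ is the position of $w$. Define centres of $J_k=(J^\alpha_k)_\alpha$ in the same way. By~\ref{H1}, $\by$ is a centre of $\Lambda_k$ exactly when $\brho_k+p^k\by$ is a centre of $J_k$.

Let $k\geq t$. Summing~\eqref{eq:centre} along paths in the connected graphs determines $A\by$, and shows that $p^\kappa A\by$ has integer entries bounded by $KD$. So if $\Lambda_k$ has a centre, it has exactly one centre $\bb_k\in V'$, and $\Delta\bb_k$ is an integer vector with small entries.

Let $\gamma$ be the least integer with $p^\gamma>(KN+1)!\,D^{KN+1}\Delta$. We claim that $\Lambda_k$ has a centre if $J_k=J_{k+\gamma}$. Indeed, in this case $\Lambda_k^\alpha=\theta(\bu)\varphi^\gamma(\Lambda^\alpha_{k+\gamma})$ for all $\alpha$, where $\bu=(\brho_{k+\gamma}-\brho_k)/p^k\in\Z^{KN}$. Write~\eqref{eq:centre} as $A'\by=\boldsymbol c$. By~\ref{H1} and Lemma~\ref{lem:height}, $p^\kappa\boldsymbol c\equiv A'(p^\kappa\bu)\pmod{p^\gamma}$. So all minors of $(A'\mid p^\kappa\boldsymbol c)$ of size $\operatorname{rank}A'+1$ are divisible by $p^\gamma$. They are smaller than $p^\gamma$ in absolute value, hence zero. This proves the claim.

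\textbf{Step 3: a sparse expression.}
Divide the integers $k\geq t$ into maximal intervals on which $J_k$ is constant. Each $W^B$ has length at most $e(K+1)$, so the number of intervals is small. Call an interval \emph{long} if it has more than $\gamma$ elements. Number the long intervals $0,\ldots,r$ from left to right. The last one is infinite. On the $j$-th long interval, $J_k$ has a constant value $J^{(j)}$, with a unique centre $\by^{(j)}\in V'$. For every $k$ in this interval,
\[
\by^{(j)}=\pi\brho_k+p^k\bb_k .
\]
The first long interval starts at a small $k$, so $\by^{(0)}$ is short. On the last one, $\Delta(\by^{(r)}-\pi\bz)\in p^k\Z^{KN}$ for all large $k$, so $\by^{(r)}=\pi\bz$.

For $1\leq j\leq r$, let $k_j\geq t+\gamma$ be the last element of long interval $j-1$, and let $k'_j$ be the first element of long interval $j$. Then $k'_j-k_j$ is small. We have $\by^{(j)}-\by^{(j-1)}=p^{k_j}\ba_j$, where
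\[
\ba_j=\pi\big((\brho_{k'_j}-\brho_{k_j})/p^{k_j}\big)+p^{k'_j-k_j}\bb_{k'_j}-\bb_{k_j}\in V' .
\]
So $\ba_j$ is short, $\Delta\ba_j$ is integral, and $\pi\bz=\by^{(0)}+\sum_{j=1}^rp^{k_j}\ba_j$.

\textbf{Step 4: moving the exponents.}
Let $\mu=\Delta\prod_{\frp}(Q_{\frp}-1)$. Let $\ell$ be the multiplicative order of $p$ modulo the part of $\mu$ prime to $p$. Both numbers are short. By~\ref{V1}, for $\zeta\in\oK^\times$,
\begin{equation}\label{eq:root}
\text{if $\zeta^\Delta$ is in the perfect closure of $\K$ and has all valuations zero, then }\zeta^{p^\ell}=\zeta .
\end{equation}
Fix a block, and put $P_j=\theta(-\by^{(j)})J^{(j)}$ for this block. Since $\by^{(j)}$ is a centre and $\Delta\by^{(j)}$ is integral, \eqref{eq:root} applies to all coordinates of $P_j$. Thus $\varphi^\ell(P_j)=P_j$.

The inclusion $J^{(j)}\subseteq J^{(j-1)}$ reads $\theta(p^{k_j}\ba_j)P_j\subseteq P_{j-1}$. Applying a positive or negative power of $\varphi^\ell$ gives $\theta(p^{n_j}\ba_j)P_j\subseteq P_{j-1}$ for every integer $n_j\equiv k_j\pmod\ell$. Also $\theta(\bz-\by^{(r)})\one\in P_r$ by~\eqref{eq:nondeg}. Composing these inclusions, we obtain for all such $n_j\in\Z$
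\begin{equation}\label{eq:move}
\theta\Big(\bz+\sum_{j=1}^r(p^{n_j}-p^{k_j})\ba_j\Big)\one\ \in\ \theta(\by^{(0)})P_0\ \subseteq\ J^\alpha_t .
\end{equation}

\textbf{Step 5: the description.}
Let $o_j$ be the least integer $\geq t+\gamma$ that is congruent to $k_j$ modulo $\ell$. Let $\bz^\circ$ be the vector of remainders of $\bz$ modulo $p^t\mu$, and put
\[
H=p^t\mu(1-\pi)\Z^{KN},\qquad\ba_0=\by^{(0)}+(1-\pi)\bz^\circ .
\]
The set $S$ in~\eqref{eq:succinct} then consists of the points $\bz'=\bz+\sum_j(p^{n_j}-p^{k_j})\ba_j+\bh$, with $n_j\in o_j+\ell\N$ and $\bh\in H$. It contains $\bz$. Since $\Delta$ divides $p^\gamma(p^\ell-1)$, the description is admissible.

Each $\bh\in H$ is $\prod_{\frp}(Q_{\frp}-1)$ times an integer vector in $V$. By~\ref{V1}, $\theta(\bh)$ is a scalar matrix for every block. So~\eqref{eq:move} gives $\theta(\bz')\one\in J^\alpha_t$ for all $\alpha$. Since $\bz'\equiv\bz\pmod{p^t}$, Lemma~\ref{lem:chain} and~\eqref{eq:local} show that $\bz'\in\mZ$.
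\end{proof}

\subsection{Counting the Frobenius parameters}\label{ss:order}
We keep the notation of the last proof, and discard the indices $j\geq1$ with $\ba_j=0$. Each remaining $\ba_j$ lies in $V'\setminus\{0\}$, hence outside some $V_\alpha$. The next lemma adapts the principle that the number of Frobenius orbits is bounded by a dimension; see~\cite[Remark~2.3]{CGSZ}.

\begin{lem}\label{lem:dim}
Let $\alpha=(\frp,B)$ be a block, and let $\mJ\subseteq\{1,\ldots,r\}$ be a nonempty set of indices with $\ba_j\notin V_\alpha$. For $i,i'\in B$, write $i\sim i'$ if $\gen{v,a_{j,i}-a_{j,i'}}=0$ for all $v$ and all $j\in\mJ$. Then $\sim$ has at least $|\mJ|+2$ classes.
\end{lem}
\begin{proof}
Let $\T$ be the torus $(\oK^\times)^B$ modulo scalars. Let $\T'$ be the subtorus where $\eta_i=\eta_{i'}$ whenever $i\sim i'$. We must show that $\dim\T'>|\mJ|$. Put
\[
Z=\{\eta\in\T\mid\theta(\bz)([\eta_i])_i\in J^\alpha_t\}.
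\]
This set is Zariski closed: $J^\alpha_t$ is the kernel of a linear map between free $W$-modules, and the vanishing of each digit is a polynomial condition.

No $\eta\neq1$ has all its powers $\eta^m$, $m\in\N$, in $Z$. Indeed, $[\eta_i]-[\eta_{i'}]$ is a unit when $\eta_i\neq\eta_{i'}$. Lagrange interpolation would give $\theta(\bz)\one_{B'}\in J^\alpha_t$ for a level set $B'$ of $\eta$, contradicting~\eqref{eq:nondeg}.

For $j\in\mJ$, the point $\xi_j=(x^{p^{k_j}a_{j,i}})_i\in\T$ has infinite order, because $\ba_j\notin V_\alpha$. Its two-sided orbit $O_j$ under the homeomorphism $\eta\mapsto\eta^{p^\ell}$ is infinite. So some point of $O_j$, and hence every point, lies on a component of $\overline{O_j}$ of positive dimension. Thus $\xi_j^{-1}\overline{O_j}$ contains an irreducible variety $Y_j\ni1$ of positive dimension. By~\eqref{eq:root}, $Y_j\subseteq\T'$. By~\eqref{eq:move}, $\prod_{j\in\mJ}Y_j\subseteq Z$.

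The closures of the partial products of the $Y_j$ form an increasing chain of irreducible subvarieties of $Z\cap\T'$, starting at $\{1\}$. The chain is strict: if a member were stable under multiplication by the next $Y_j$, it would contain all powers of the elements of $Y_j$. The last member is not $\T'$, since $\T'\not\subseteq Z$. Hence $|\mJ|<\dim\T'$.
\end{proof}

\begin{prop}\label{prop:order}
We have $r\leq(K-1)\,|\Ass\mM|$ and $r\leq2KN$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:dim}, at most $\max\{|B|-2,0\}$ of the $\ba_j$ lie outside $V_{(\frp,B)}$. For fixed $\frp$, the sets $B$ partition $\{0,\ldots,K\}$. This gives the first bound.

For the second, number the blocks $\alpha=1,2,\ldots$ so that their sizes $b_\alpha=|B_\alpha|$ are nonincreasing. Let $\mJ_\alpha$ be the set of $j$ for which $\alpha$ is the first block with $\ba_j\notin V_\alpha$. Let $U_\alpha\subseteq(\Q^N)^*$ be the span of the forms $\gen{v,\cdot}$ of block $\alpha$. For $\alpha\geq0$, put
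\[
U_{\alpha,0}=(\Q^N)^*,\qquad U_{\alpha,i}=\sum_{\beta\leq\alpha,\ i\in B_\beta}U_\beta\quad(1\leq i\leq K).
\]
Let $d_{\alpha,i}=\dim U_{\alpha,i}-\dim U_{\alpha-1,i}$ and $d_\alpha=\sum_{i\in B_\alpha}d_{\alpha,i}$. Then $\sum_\alpha d_\alpha\leq KN$. Regard each $y_i\in\Q^N$ as a linear form on $(\Q^N)^*$, and define
\[
\mY_\alpha=\big\{(y_i|_{U_{\alpha,i}})_{0\leq i\leq K}\;\big|\;\by\in V_1\cap\cdots\cap V_\alpha\big\},\qquad c_\alpha=\dim\mY_\alpha .
\]
Since $y_0=0$, we have $c_0=0$.

Consider the restriction map $\mY_\alpha\to\mY_{\alpha-1}$. An element of its kernel is determined by the common restriction of the $y_i$, $i\in B_\alpha$, to $U_\alpha$. This restriction vanishes on $U_\alpha\cap U_{\alpha-1,i}$ for every $i\in B_\alpha$. So the kernel has dimension at most $\min_{i\in B_\alpha}d_{\alpha,i}\leq d_\alpha/b_\alpha$. Put $\chi_\alpha=0$ if the map is surjective, and $\chi_\alpha=1$ otherwise. Then
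\[
b_\alpha\chi_\alpha\leq d_\alpha-b_\alpha(c_\alpha-c_{\alpha-1}).
\]

If $\chi_\alpha=1$, then $|\mJ_\alpha|\leq b_\alpha$ by Lemma~\ref{lem:dim}. If $\chi_\alpha=0$, then each $\ba_j$, $j\in\mJ_\alpha$, agrees on all the $U_{\alpha-1,i}$ with some element of $V_\alpha$. The indices $i\in B_\alpha$ with $d_{\alpha,i}=0$ have $U_\alpha\subseteq U_{\alpha-1,i}$, so they all lie in one class of $\sim$. There are then at most $d_\alpha+1$ classes, and $|\mJ_\alpha|\leq d_\alpha$. Therefore
\[
r=\sum_\alpha|\mJ_\alpha|\leq\sum_\alpha(d_\alpha+b_\alpha\chi_\alpha)\leq2KN-\sum_\alpha b_\alpha(c_\alpha-c_{\alpha-1}).
\]
The last sum is nonnegative by partial summation, because $c_0=0$, $c_\alpha\geq0$ and $b_\alpha$ is nonincreasing.
\end{proof}

\subsection{Verifying a description}\label{ss:alg}
The points of $S$ may be too long to write down in small time. We test them in compressed form.

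\begin{lem}\label{lem:point}
Let $\bz=\Delta^{-1}\sum_jp^{n_j}\bu_j\in\Z^{KN}$, where the positive integer $\Delta$ and the number of terms are small, and the $n_j\in\N$ and $\bu_j\in\Z^{KN}$ are short. Given these data, a nondeterministic algorithm running in small time accepts if and only if $\bz\in\mZ$.
\end{lem}
\begin{proof}
Substitute $X_i\mapsto X_i^\Delta$ in the input. Since $R$ is free over the image of this map, $\bz$ solves the old equation exactly when $\Delta\bz$ solves the new one. The new input has small degree. So we may assume $\Delta=1$, and we apply Proposition~\ref{prop:embed}.

Add the signed base-$p$ expansions of the $p^{n_j}\bu_j$ without carrying. This gives $\bz=\sum_{k<m}p^k\beps_k$, where $m$ is short, the $\beps_k$ have small entries, and only a small number of them are nonzero. For each $c$ and each entry of $\psi_c$, we must test a condition $\sum_iX^{z_i}u_i\in I_c$, with $u_i\in R$ of small degree.

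Choose a small $G$ that bounds these degrees and satisfies Lemma~\ref{lem:cartier}(3) for all $\beps_k$. Let $\mT_{\beps}$ be the $\Zpe$-span of the $p^N$ endomorphisms $(f_i)_i\mapsto(C_\nu(X^{\epsilon_i}f_i))_i$ of $R_{\leq G}^{K+1}$. Define the product of two such spans as the span of all compositions. By Lemma~\ref{lem:cartier}, our condition holds exactly when every map in $\mT_{\beps_{m-1}}\cdots\mT_{\beps_0}$ sends $(u_i)_i$ to a tuple with sum in $I_c$.

Every span of endomorphisms of $R_{\leq G}^{K+1}$ has a small generating set, found by linear algebra over $\Zpe$. So one product takes small time. Long runs of $\mT_{\boldsymbol0}$ are computed by repeated squaring. Finally we test the generators of the full product using Lemma~\ref{lem:linalg}.
\end{proof}

\begin{lem}\label{lem:test}
Let $S$ have an admissible description. In~\eqref{eq:succinct}, write $\bh$ as an integer combination of the generators of $H$. Then $S\subseteq\mZ$ if and only if $\mZ$ contains the points for which these coefficients and all $k_j$ lie in $\{0,\ldots,e(K+1)\}$.
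\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:chain} with any $\bz\in S$, $B=\{0,\ldots,K\}$ and $k=t$. By~\eqref{eq:local}, a point $\bz'\in S$ is a solution exactly when $\theta(\bz')\one\in J_t$ for every $\frp$.

Let one parameter $k$ vary, and let $w_k=\theta(\bz')\one$. Either $\bz'=\by+p^{\ell k}\ba$ or $\bz'=\by+k\bh$, for fixed vectors $\by,\ba,\bh$. Then $w_{k+1}=\Psi(w_k)$, where $\Psi=\theta((1-p^\ell)\by)\varphi^\ell$ or $\Psi=\theta(\bh)$. In both cases $\Psi$ is a semilinear bijection. The spans of $w_0,\ldots,w_k$ increase strictly until they are stable under $\Psi$. So the span of $w_0,\ldots,w_{e(K+1)}$ is stable under $\Psi$. Having finite length, it is also stable under $\Psi^{-1}$, and contains every $w_k$. Apply this to one parameter after another.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Part (1) follows from Propositions~\ref{prop:family} and~\ref{prop:order}, since there are finitely many descriptions of bounded size.

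For (2), compute $t$, and guess data of small size with $r\leq2KN$, together with a small common denominator $\Delta$. Check admissibility by repeated squaring modulo $p^t\Delta$. By Lemma~\ref{lem:test}, the inclusion $S\subseteq\mZ$ depends on at most $(e(K+1)+1)^{3KN}$ points, a small number. Test them by Lemma~\ref{lem:point}, and output the description if all tests accept. The running time is small. By Propositions~\ref{prop:family} and~\ref{prop:order}, the outputs cover $\mZ$.
\end{proof}

\section{Two prime divisors}\label{sec:two}

We need a quantitative form of a bound that follows from~\cite{KLNOW}; see also~\cite{DS2}. The proof is Stewart's gap argument~\cite{Ste}. It uses the theorem of Baker and W\"ustholz~\cite{BW} in the following form. Let $\alpha_1,\alpha_2,\alpha_3$ be positive rationals with logarithmic heights at most $h_1,h_2,h_3\geq1$, and let $b_i$ be integers bounded in absolute value by $b\geq3$. Then $\sum_i b_i\log\alpha_i$ is zero or has absolute value at least $\exp(-C_0h_1h_2h_3\log b)$, where $C_0$ is an absolute constant.

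\begin{lem}\label{lem:baker}
Let $p\neq q$ be primes, and let $0\neq w=\sum_{j=1}^dc_jp^{n_j}=\sum_{j=1}^dc'_jq^{n'_j}$, with $c_j,c'_j\in\Z$ and $n_j,n'_j\in\N$. Suppose $\beta\geq\max\{2,d\}$ and $p,q,|c_j|,|c'_j|\leq\exp\beta$. Then $\log|w|\leq\beta^{O(d)}$.
\end{lem}
\begin{proof}
Assume $\lambda=\log|w|\geq3$, and put $\Theta=C\beta^2\log\lambda$ for a large absolute constant $C$. The \emph{depth} of a term is $\lambda-n_j\log p$, respectively $\lambda-n'_j\log q$. For some $1\leq h\leq2d+1$, the interval $(\Theta^h,\Theta^{h+1}]$ contains no depth. Let $w_1$ and $w_2$ be the sums of the terms of depth at most $\Theta^h$ in the two expressions. Then $|w_i-w|\leq|w|\exp(2\beta-\Theta^{h+1})$. So $1/2\leq w_i/w\leq2$, and
\[
|\log(w_1/w_2)|\leq\exp(-\Theta^{h+1}/2).
\]
Take out the least powers occurring, and write $w_1=A_1p^k$ and $w_2=A_2q^{k'}$. Then $1\leq|A_i|\leq2\exp(\Theta^h)$ and $k,k'\leq3\lambda$. If $w_1\neq w_2$, then $|\log(w_1/w_2)|\geq\exp(-O(\beta^2\Theta^h\log\lambda))$ by~\cite{BW}, a contradiction for large $C$.

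So $w_1=w_2$. Then $p^k$ divides $A_2$, and $|w|\leq2|A_1A_2|$. This gives $\lambda\leq3(C\beta^2\log\lambda)^{2d+1}$, and hence $\lambda\leq\beta^{O(d)}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:complexity}]
We show that solvability is in nondeterministic small time, which gives both (1) and the upper bound in (3). Prime powers were treated in Section~\ref{sec:upper}. Let $T=p^aq^b$, and define smallness with $e=\max\{a,b\}$. Then $\mM\cong\mM/p^a\mM\oplus\mM/q^b\mM$. Running the algorithm of Theorem~\ref{thm:structure} on both summands gives a $p$-succinct set $S$ and a $q$-succinct set $S'$, with subgroups $H$ and $H'$. It remains to accept when $S\cap S'\neq\emptyset$. This holds exactly when some coset of $H+H'$ meets both sets.

The Smith normal form writes $\Z^{KN}/(H+H')$ as a product of cyclic groups, with short moduli and short coordinate functions. On a coset meeting both sets, each coordinate in a factor $\Z$ is a combination of at most $2KN+1$ powers of $p$, and also of at most $2KN+1$ powers of $q$. After clearing denominators, Lemma~\ref{lem:baker} shows that this coordinate is short. (This uses the bound on the order.) So we can guess the coset.

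The coset meets $S$ exactly when there are $n_j\in o_j+\ell\N$ satisfying a system of equations $\sum_{j=0}^rc_{ij}p^{n_j}=0$ and of congruences of the same form modulo a short integer $m$. Here $n_0=0$, and the $c_{ij}$ are short integers. Choose a small $g$ such that $p^g$ exceeds $m+\sum|c_{ij}|$, and sort the exponents. At a gap larger than $g$, each equation splits: the terms below the gap and the terms above it must vanish separately.

It follows that a gap larger than $g+\max_jo_j+\ell\phi(m)$ can be shortened by $\ell\phi(m)$, where $\phi$ is Euler's function, by lowering all exponents above it. So a solvable system has a solution with short $n_j$, which we guess. We check the congruences by repeated squaring. We check the equations between consecutive gaps larger than $g$, after dividing by the least power of $p$. This takes small time. The set $S'$ is treated in the same way.
\end{proof}

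\section{Doubly exponential computations to S-unit equations}\label{sec:lower}

Fix a prime $p$. We work over $\F_p$. This suffices for any $T$ divisible by $p$, since we may add relations saying that $p$ kills each generator. Throughout, a system of equations in the same unknowns is regarded as one equation in the direct sum of the modules. Let $R_3=\F_p[X_1^{\pm},X_2^{\pm},X_3^{\pm}]$. Call an equation \emph{basic} if it is over $R_3$, has $K=2$, and all exponents in its input are $0$ or $1$.

\subsection{Three variables}
For $m\geq2$ and $a\in\Z^3$, let $\mM(m,a)$ be $\F_p[Y]/\gen{Y^m-1}$, with $X^z$ acting as $Y^{a\cdot z}$. We present it by the generators $Y^i$, $i\in\Z/m\Z$, and the relations $X_jY^i=Y^{i+a_j}$.

\begin{lem}\label{lem:NP}
Solvability of basic equations is \textup{NP}-hard under logarithmic space reductions.
\end{lem}
\begin{proof}
We reduce from positive one-in-three satisfiability~\cite{Sch}. We are given triples $C=(v_1,v_2,v_3)$ of Boolean variables, and ask for an assignment making exactly one entry of each triple true. Assign the first odd primes, without repetition, as labels $\ell_v$ and $\ell_C$. For unknowns $z,w\in\Z^3$, impose the following conditions.
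\begin{enumerate}[nosep,label=(\alph*)]
\item $z_1\equiv z_2\equiv z_3\pmod{\ell_v}$ for each variable $v$.
\item $z_1+z_2+z_3\equiv1\pmod{\ell_C}$ for each triple $C$.
\item $\{z_j,w_j\}\equiv\{0,1\}\pmod{\ell_C\ell_{v_j}}$ for each $C=(v_1,v_2,v_3)$ and $j=1,2,3$.
\end{enumerate}
In suitable modules $\mM(m,a)$, these are the equations $X^z\cdot1=1$, $X^z\cdot1=Y$, and $X^z\cdot1+X^w\cdot1=1+Y$. They can be written in logarithmic space.

Given a solution, assign to each variable $v$ that occurs the residue in (a). By (c), it is $0$ or $1$, and $z_j\bmod\ell_C$ is the value of $v_j$. Since $\ell_C\geq3$, (b) says that exactly one entry of $C$ is true. Conversely, a satisfying assignment prescribes all these residues. The Chinese remainder theorem gives $z$, and we take $w=(1,1,1)-z$.
\end{proof}

This completes the proof of Theorem~\ref{thm:complexity}(3): for larger $K$ and $N$, add zero coefficients and variables that act trivially.

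\subsection{Compressing large exponents}
The next lemma is a module version of the nested loops of Lipton~\cite{Lip} and of Mayr and Meyer~\cite{MM}. Let $E_0=2$ and $E_{m+1}=E_m(E_m+1)$, so that $E_m\geq2^{2^m}$. A \emph{power relation} of level $m$ has the form $v=\gamma^{E_m}u$, where $u,v$ are generators and $\gamma$ is a variable. It is specified by $u,v,\gamma$, and $m$ in unary.

\begin{lem}\label{lem:compress}
Let $A$ be a polynomial ring over $R_3$. Let $\mN$ be an $A$-module presented by ordinary relations and by power relations of level $m$. In polynomial time, one can construct an ordinary presentation of a module, over a polynomial ring over $A$, that contains $\mN$ as an $A$-submodule and retains its generators.
\end{lem}
\begin{proof}
Let $m\geq1$, put $E=E_{m-1}$, and let $v_h=\gamma_h^{E_m}u_h$ be the power relations. Adjoin variables $y,y',z,z'$ and $c_h$, and a generator $a$. Replace the power relations by
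\[
u_h=c_h(yz)^Ea,\qquad v_h=c_h(y'z')^Ea,\qquad c_h(y'-\gamma_hy)a=0,\qquad y'^Eza=y^Ez'a .
\]
Grade by the total degrees in $\{c_h\}_h$, in $\{y,y'\}$, and in $\{z,z'\}$. Give $a$ degree $(0,0,0)$ and the old generators degree $(1,E,E)$. All relations are homogeneous. The part of degree $(1,E,E)$ is presented over $A$ by the old generators and ordinary relations, the further generators $a_{hij}=c_hy^{E-i}y'^iz^{E-j}z'^ja$ for $0\leq i,j\leq E$, and the relations
\[
u_h=a_{h00},\qquad v_h=a_{hEE},\qquad a_{h,i+1,j}=\gamma_ha_{hij}\ \ (i<E),\qquad a_{hEj}=a_{h,0,j+1}\ \ (j<E).
\]
Eliminating the $a_{hij}$ leaves exactly $v_h=\gamma_h^{E(E+1)}u_h$. So this part is $\mN$.

Now name $y^Ea$, $y'^Ea$, $z^Ey^Ea$ and $z'^Ey'^Ea$ by four new generators. The presentation then has only four power relations, all of level $m-1$. Repeat until level $0$ is reached. Every round after the first adds a bounded number of variables, generators and relations.
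\end{proof}

\begin{prop}\label{prop:succinct}
Fix a Turing machine that, on input $\omega$, outputs a basic equation using work space $2^{\poly(|\omega|)}$. From $\omega$ one can construct, in polynomial time, an equation with $T=p$ and $K=2$ whose solutions are those of the basic equation, with exponent zero for all additional variables.
\end{prop}
\begin{proof}
Let $\mM$ and $m_0,m_1,m_2$ be the data of the basic equation, and let $e_0,e_1,\ldots$ be the generators of $\mM$. Write each relation and each $m_i$ as a sum of terms $X^ae_j$, allowing repetitions.

\textbf{Step 1: a counter program.}
Use the standard simulation of tapes by counters~\cite{FMR}, with $\omega$ built into the program. We get a deterministic program of polynomial size with boundedly many counters $c_k$. An instruction increments a counter, or tests a counter and decrements it if positive, or halts, or \emph{outputs} the term $X_1^{c_1}X_2^{c_2}X_3^{c_3}e_{c_0}$.

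The program has four start states. From $\sigma_i$, $i=0,1,2$, with zero counters, it outputs the terms of $m_i$ and halts. From $\sigma_{\mathrm{rel}}$, with $j$ in an input counter and all other counters zero, it outputs the terms of relation number $j$, if there is one, and halts. It finds this relation by decrementing the input counter once per relation, so its running time has a bound independent of $j$.

Choose $m=\poly(|\omega|)$ so that $E=E_m$ exceeds the running times and the numbers of generators and relations. Add a clock counter $c_*$, which every step increments.

\textbf{Step 2: a module.}
Let $A=R_3[Y_k,Z_k]_k$, with one pair of variables for each counter, including the clock. The generators of $\mN$ are the states and one more element $o$. The instruction at state $\sigma$ gives the following relations.
\[
\begin{array}{ll}
\text{increment $c_k$, go to $\sigma'$:}&Z_*Z_k\sigma=Y_*Y_k\sigma';\\
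\text{decrement $c_k$, go to $\sigma'$; if zero, go to $\sigma''$:}\quad&Z_*Y_k\sigma=Y_*Z_k\sigma',\quad Z_*Z_k^E\sigma=Y_*Z_k^E\sigma'';\\
\text{output, go to $\sigma'$:}&Z_*\sigma=Y_*(\sigma'+o);\\
\text{halt:}&\sigma=0.
\end{array}
\]
Add $(Y_k-X_kZ_k)o=0$ for $k=1,2,3$, and $(Y_k-Z_k)o=0$ for $k\notin\{0,1,2,3\}$. Finally add the \emph{start relation} $\big(\prod_kZ_k^E\big)\sigma_{\mathrm{rel}}=0$, with the product over all counters except the input counter.

These relations are homogeneous in each pair $(Y_k,Z_k)$. Consider the part of $\mN$ of degree $E$ in every pair, as an $R_3$-module. We identify $\prod_kY_k^{c_k}Z_k^{E-c_k}\cdot\sigma$ with the configuration that has state $\sigma$ and counter values $c_k$. Modulo the relations on $o$ alone, the multiples of $o$ form a free module with basis $e_0,\ldots,e_E$, in which $\prod_kY_k^{c_k}Z_k^{E-c_k}\cdot o=X_1^{c_1}X_2^{c_2}X_3^{c_3}e_{c_0}$.

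The instruction relations assign at most one equation to each configuration. A halting configuration is zero. Any other equals its successor plus its output, unless a counter would exceed $E$, in which case no equation is assigned. Since the clock increases, this system is triangular. The resulting module is free on the $e_j$ and the overflowing configurations.

The multiples of the start relation now impose exactly the relations of $\mM$. So $\mM$ is an $R_3$-submodule of $\mN$, and $m_i=\big(\prod_kZ_k^E\big)\sigma_i$, with the product over all counters. By naming intermediate products, we can confine the exponent $E$ to power relations and make the $m_i$ generators. Lemma~\ref{lem:compress} gives an ordinary presentation of a module $\mN'\supseteq\mM$ over a polynomial ring over $R_3$.

\textbf{Step 3: invertible variables.}
Replace each polynomial variable $U$ by $U'-U''$, with new Laurent variables $U',U''$. This passes from $\mN'$ to $\mN'[U'']$, and then inverts $U''$ and $U''+U$. Both are monic in $U''$, hence nonzerodivisors on $\mN'[U'']$. So the final module $\mN''$ still contains $\mM$.

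Let $\Omega$ be the Laurent polynomial ring over $\F_p$ in the new variables, with $X_1,X_2,X_3$ acting as $1$. Take the system $x_1m_1+x_2m_2=m_0$ in $\mN''$, together with $x_1\cdot1=1$ and $x_2\cdot1=1$ in $\Omega$. The last two equations force the new exponents to be zero. The first is then the basic equation.
\end{proof}

\subsection{Proofs of the lower bounds}
We now combine these constructions.

\begin{proof}[Proof of Theorem~\ref{thm:complexity}(2)]
Let $L\in\NEE$. Padding its words to a suitable doubly exponential length gives a language in NP. Run the reduction of Lemma~\ref{lem:NP} on the padded word, representing the input head by a binary counter. This uses space $2^{\poly(|\omega|)}$, and outputs a basic equation that is solvable exactly when $\omega\in L$. Apply Proposition~\ref{prop:succinct}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(1) We use a telescoping example, in the spirit of~\cite[Section~13]{DM}. In $\F_p[X_1^{\pm},X_2^{\pm}]/\gen{X_1+X_2-1}$, consider $x_1+\cdots+x_K=1$. Any powers $q_1,\ldots,q_{K-1}$ of $p$ give a solution
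\[
x_i=X_1^{q_1+\cdots+q_{i-1}}X_2^{q_i}=X_1^{q_1+\cdots+q_{i-1}}-X_1^{q_1+\cdots+q_i}\quad(i<K),\qquad x_K=X_1^{q_1+\cdots+q_{K-1}}.
\]
These $x_i$ are linearly independent over $\F_p$. Impose this equation for each of $\lfloor N/2\rfloor$ disjoint pairs of variables, with the other variables acting as $1$. If $N$ is odd, also force the exponents of $X_N$ to be zero. Call the solutions built from the above formula \emph{special}. At least a constant times $(\log Q)^{(K-1)\lfloor N/2\rfloor}$ of them have norm at most $Q$.

Suppose a $p$-succinct set $S\subseteq\mZ$ contains a special solution, and let $\bh\in H$. In each of the $\lfloor N/2\rfloor$ rings we have $\sum_i(X^{h_i})^kx_i=1$ for all $k$. If some $X^{h_i}\neq1$ there, a Vandermonde argument gives a vanishing nonempty subsum of the $x_i$, which is impossible. So $H=0$.

A set~\eqref{eq:succinct} with $H=0$ has $O((\log Q)^r)$ points of norm at most $Q$. To see this, remove a maximal vanishing subsum from $\sum_jp^{n_j}\ba_j$, and order the remaining exponents decreasingly. Each initial partial sum is nonzero and lies in $p^{n_j}$ times a fixed lattice. Hence $p^{n_j}=O(Q+p^{n_{j+1}})$, and $p^{n_j}=O(Q)$ for the last index. So all remaining exponents are $O(\log Q)$. Finitely many such sets can therefore cover the special solutions only if one has $r\geq(K-1)\lfloor N/2\rfloor$.

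(2) Impose $x_1=1$ in $R_3/\gen{X_1-1}$, $x_2=1$ in $R_3/\gen{X_2-1}$, and $x_1=x_2$ in $R_3/\gen{X_1-X_2}$. These say that $x_1=X_1^a$ and $x_2=X_2^a$ for some $a\in\Z$. Add $x_2-x_1=1$ in $R_3/\gen{X_2-X_1-1,X_3-1}$. By~\cite[Lemma~4.3]{DS1}, this says that $a=p^k$ with $k\in\N$.

Put $Q=2^{2^m}$. For every prime $q\leq Q$ other than $p$, add $x_1\cdot1=Y$ in $\mM(q,(p,0,0))$, that is, $p^{k+1}\equiv1\pmod q$. The solutions are given by those $k$ for which $k+1$ is divisible by $\lambda$, the least common multiple of the orders of $p$ modulo these $q$. This basic equation can be written in space $2^{O(m)}$. By Proposition~\ref{prop:succinct}, an equation of length $\poly(m)$ has the same solutions, padded with zeros.

By Fouvry's theorem~\cite{Fou}, at least a constant times $Q/\log Q$ primes $q\leq Q$ are such that $q-1$ has a prime factor larger than $q^{2/3}$. Discard those with $q\leq Q^{0.9}$. Also discard those for which the order of $p$ is at most $Q^{0.4}$. They divide $\prod_{j\leq Q^{0.4}}(p^j-1)$, so there are $O(Q^{0.8})$ of them.

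For each remaining $q$, some prime larger than $Q^{0.6}$ divides the order of $p$. Such a prime divides $q-1$ for at most $Q^{0.4}$ values of $q$. So for large $m$, $\lambda$ has at least $Q^{1/2}$ distinct prime factors. Every solution then has $a\geq p^{\lambda-1}\geq\exp_4(m-2)$.

Finally, a description of size $L$ yields a point of norm at most $2^{O(L)}p^{2^L}$. This gives $L\geq2^{2^{m-3}}$ for large $m$.
\end{proof}

\end{document}
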